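# A short proof of the Ma–Chen–Lu theorem on oscillatory radial Neumann solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the theorem of Ma, Chen and Lu on positive radial Neumann solutions of $-\Delta u+u=f(u)$ that cross a constant solution a prescribed number of times. The two solutions with $m$ crossings correspond to the infimum and the supremum of one bounded open set of initial values. The proof uses only calculus and well-posedness of the initial value problem.

## 1. The theorem

Let $B_1$ be the unit ball of $\mathbb R^N$, $N\ge2$, and consider

$$
-\Delta u+u=f(u),\quad u>0\quad\text{in }B_1,\qquad \partial_\nu u=0\quad\text{on }\partial B_1. \tag{P}
$$

Let $1=\lambda_1<\lambda_2<\cdots$ be the radial Neumann eigenvalues of $-\Delta+I$ in $B_1$. We write radial functions as functions of $r=|x|$. The hypotheses are those of [7]:

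- **(A1)** $f\in C^1([0,\infty))$ and $f(0)=0$.
- **(A2)** $\lim_{s\to\infty}f(s)/s<\infty$.
- **(A3)** There is $\beta>0$ such that $f(\beta)=\beta$, $f(s)<s$ on $(0,\beta)$, $f(s)>s$ on $(\beta,\infty)$, and $f'(\beta)>\lambda_k$ for some $k\ge2$.

**Theorem.** *Assume (A1)–(A3). For each $m\in\{1,\dots,k-1\}$, problem (P) has radial solutions $U_m^+$ and $U_m^-$ with*

$$U_m^-(0)<\beta<U_m^+(0)$$

*such that $U_m^\pm-\beta$ has exactly $m$ zeros in $(0,1)$, all simple. Moreover, $U_1^+$ is strictly decreasing and $U_1^-$ is strictly increasing on $[0,1]$.*

This is Theorem 1.1 of [7], with two differences in wording.

- The statement in [7] writes the number of sign changes as $k-j+1$ with $2\le j\le k$, while its proof uses $j-1$. Both run through $1,\dots,k-1$. The monotone pair, called $u_2^\pm$ there, is necessarily the pair with one sign change.
- For monotonicity, [7] adds the hypothesis (A4): $[f(s+\beta)-(s+\beta)]s>0$ for $s>-\beta$, $s\ne0$. This already follows from (A3).

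## 2. Earlier proofs and what is new

Bonheure, Noris and Weth [2] found an increasing solution by variational methods when $f'(\beta)>\lambda_2$. They conjectured that oscillating solutions appear beyond the higher eigenvalues. Ma, Chen and Lu [7] proved the theorem above by global bifurcation. Bonheure, Grumiau and Troestler [1] obtained related results, also by bifurcation.

The simplest earlier proof I know is the shooting proof of Boscaggin, Colasuonno and Noris. They obtain $U_m^-$ without any growth condition in [3]. They obtain both families, for linearly bounded or suitably subcritical $f$, in [4, Theorem 1.3]. Their results also cover annuli and the $p$-Laplacian, which are not treated here.

What is new in this paper is the proof. The table shows what it replaces.

| Task | Bifurcation proof [7] | Shooting proof [3, 4] | This paper |
|---|---|---|---|
| Positivity and counting zeros | Maximum principle; nodal classes along branches | Positivity lemma; polar coordinates in the phase plane | The sign of $w''$ at a critical point (Step 1) |
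| Using $f'(\beta)>\lambda_k$ | Singular Sturm–Liouville theory | Nodal theorem for eigenfunctions; comparison of angle equations | A rescaling (Step 2) |
| Excluding large $u(0)$ | Blow-up argument; limits of nodal intervals | An "elastic" property proved by energy analysis | The product of two inequalities (Step 3) |
| Producing solutions | Dancer's unilateral bifurcation theorem | Continuity of the winding angle | Rolle's theorem (Step 4) |

The main saving is Step 3. The authors of [4] call the elastic property the core of their paper. In a ball with $\int^\infty(f(s)-s)\,ds=\infty$, a case that (A2) allows, their analysis uses Pohozaev-type identities [4, §1.2]. Step 3 takes a few lines and gives the explicit bound

$$
u(0)<\beta\left(1+(M/N)^N\right),\qquad M=\sup_{s>0,\ s\neq\beta}\frac{f(s)-s}{s-\beta},
$$

for every radial solution of (P). I have not found this estimate in the literature.

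Several devices are borrowed. Shooting with the nonlinearity extended by zero is as in [3]. Dividing by the amplitude is familiar from bifurcation theory [5]. Choosing an extremal initial value for a given zero count is classical; see [6]. Miyamoto [8] tracks the critical points of the shooting solution for $f(s)=s^p$. No result of these papers is used below.

## 3. Proof of the theorem

### Setup

Put $g(s)=f(s)-s$ for $s\ge0$ and $g(s)=0$ for $s<0$. Then $g$ is locally Lipschitz. Define

$$
q(s)=\frac{g(s)}{s-\beta}\quad(s\ne\beta),\qquad q(\beta)=f'(\beta)-1 .
$$

By (A1)–(A3), $q$ is continuous, $M=\sup q$ is finite, and

$$
q=0\ \text{ on }(-\infty,0],\qquad 0<q\le M\ \text{ on }(0,\infty).
$$

We look for solutions of the form $u=\beta+aw$ with $a\in\mathbb R$ and $w(0)=1$. Set $F(a,w)=q(\beta+aw)\,w$ and consider

$$
-(r^{N-1}w')'=r^{N-1}F(a,w),\qquad w(0)=1,\quad w'(0)=0. \tag{1}
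$$

The function $F$ is continuous and $|F(a,w)|\le M|w|$. It is Lipschitz in $w$ on bounded subsets of $\mathbb R^2$, because it equals $g(\beta+aw)/a$ for $a\ne0$ and $q(\beta)w$ for $a=0$. Hence (1) has a unique solution $w_a\in C^2[0,1]$, and $a\mapsto w_a$ is continuous into $C^2[0,1]$. (The Appendix recalls this standard fact.)

The function $u_a=\beta+aw_a$ satisfies $-\Delta u_a=g(u_a)$. So it solves (P) whenever $u_a>0$ and $w_a'(1)=0$.

A *critical point* of $w_a$ means a zero of $w_a'$ in $[0,1]$, including $r=0$.

### Step 1. Critical points are nondegenerate

*If $a>-\beta$ and $\rho$ is a critical point of $w=w_a$, then*

$$
u_a(\rho)>0\qquad\text{and}\qquad w(\rho)\,w''(\rho)<0. \tag{2}
$$

For $\rho=0$, this holds because $u_a(0)=\beta+a>0$ and $Nw''(0)=-q(\beta+a)<0$. In particular, $w$ is not constant.

For $\rho>0$, the equation gives

$$w''(\rho)=-F(a,w(\rho))=-q(u_a(\rho))\,w(\rho).$$

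If this were zero, the constant $w(\rho)$ would solve the equation with the same data at $\rho$. By uniqueness $w$ would then be constant, which it is not. Hence $q(u_a(\rho))>0$ and $w(\rho)\ne0$, which proves (2).

By (2), the critical points are isolated, so there are finitely many. Between two consecutive ones, $w'$ has a fixed sign. So $w''$ has opposite signs at these two points, and by (2) so does $w$. Thus *between consecutive critical points, $w$ is strictly monotone and has exactly one zero, which is simple.*

### Step 2. The solution $w_0$ oscillates

*The function $w_0$ has at least $k-1$ critical points in $(0,1)$.*

For $a=0$, the equation is $-\Delta w_0=q(\beta)w_0$. For $2\le j\le k$, let $\psi_j$ be a radial eigenfunction for $\lambda_j$, and put

$$
t_j=\sqrt{\frac{\lambda_j-1}{f'(\beta)-1}}\in(0,1).
$$

Both $\psi_j(r)$ and $w_0(t_jr)$ are regular radial solutions of $-\Delta z=(\lambda_j-1)z$. By uniqueness, $\psi_j(r)=\psi_j(0)\,w_0(t_jr)$. Since $\psi_j\not\equiv0$ and $\psi_j'(1)=0$, we get $w_0'(t_j)=0$. So $t_2<\dots<t_k$ are critical points.

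### Step 3. An upper bound for $a$

*If $a>0$ and $w=w_a$ has a critical point in $(0,1]$, then $a<\beta(M/N)^N$.*

Let $\rho$ be the first such point. By Step 1, $w$ decreases on $[0,\rho]$ from $1$ to a negative value. This value exceeds $-\beta/a$, because $u_a(\rho)>0$. Therefore

$$-M\beta/a\le F(a,w)\le M\qquad\text{on }[0,\rho].$$

For $0<r<\rho$, integrating (1) over $[0,r]$ and over $[r,\rho]$ gives

$$
r^{N-1}|w'(r)|=\int_0^r t^{N-1}F(a,w(t))\,dt=-\int_r^\rho t^{N-1}F(a,w(t))\,dt .
$$

The two integrals yield, respectively,

$$
|w'(r)|\le\frac MN\,r
\qquad\text{and}\qquad
|w'(r)|\le\frac MN\,\frac\beta a\,r^{1-N}.
$$

Multiply the $(N-1)$-th power of the first inequality by the second. The powers of $r$ cancel:

$$
|w'(r)|^N\le\Big(\frac MN\Big)^N\frac\beta a .
$$

But $w$ falls by more than $1$ on an interval of length at most $1$, so $|w'(r)|>1$ for some $r\in(0,\rho)$. The bound follows.

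### Step 4. The two solutions

Fix $m\in\{1,\dots,k-1\}$ and let

$$
A=\{a>-\beta:\ w_a\text{ has at least }m\text{ critical points in }(0,1)\}.
$$

This set is open, because by (2) $w_a'$ changes sign at each such point, and sign changes persist for nearby $a$. It contains $0$ by Step 2 and is bounded by Step 3. Hence $\inf A<0<\sup A$, and neither number belongs to $A$.

Let $a$ be either $\inf A$ or $\sup A$, and take $a_n\in A$ with $a_n\to a$. Each $w_{a_n}$ has a zero by Step 1, whereas $w_{-\beta}\equiv1$ because $q(0)=0$. Since $w_{a_n}\to w_a$ uniformly, $a\ne-\beta$. So Step 1 applies to $w_a$.

Choose critical points $0=\rho_0^n<\rho_1^n<\dots<\rho_m^n<1$ of $w_{a_n}$. Along a subsequence, they converge to critical points

$$
0=\rho_0\le\rho_1\le\dots\le\rho_m\le1
$$

of $w_a$. These limits are distinct. Indeed, by Rolle's theorem $w_{a_n}''$ vanishes between $\rho_i^n$ and $\rho_{i+1}^n$. If $\rho_i=\rho_{i+1}$, convergence in $C^2$ would give $w_a''(\rho_i)=0$, contrary to (2).

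Since $a\notin A$, the function $w_a$ has at most $m-1$ critical points in $(0,1)$. Therefore $\rho_m=1$, and $\rho_0,\dots,\rho_m$ are all the critical points of $w_a$. Consequently:

- $u_a'(1)=0$.
- The minimum of $u_a$ on $[0,1]$ is attained at some $\rho_i$, so it is positive by (2). Thus $u_a$ solves (P).
- By Step 1, $u_a-\beta=aw_a$ has exactly $m$ zeros in $(0,1)$, all simple.
- If $m=1$, then $w_a$ is strictly decreasing on $[0,1]$.

Since $u_a(0)-\beta=a$, the functions

$$U_m^+=u_{\sup A},\qquad U_m^-=u_{\inf A}$$

have all the stated properties. $\qquad\blacksquare$

## 4. Remark on the growth condition

Hypothesis (A2) was used only to make $q$ bounded, so $\limsup_{s\to\infty}f(s)/s<\infty$ is enough.

For $U_m^-$, (A2) can be dropped altogether, as was shown in [3]. This also follows from the theorem by the usual energy bound (compare [1, Theorem 2.4]). Let $G(s)=\int_\beta^s g\ge0$. Along a radial solution, $\frac12u'^2+G(u)$ has derivative $-(N-1)u'^2/r\le0$. So $0<u(0)<\beta$ implies $u'^2\le2G(0)$, and hence

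$$u\le R:=\beta+\sqrt{2G(0)}.$$

The number $R$ depends only on the values of $g$ on $[0,\beta]$. Replace $g$ beyond $R$ by a positive bounded $C^1$ continuation and apply the theorem. The resulting solutions $U_m^-$ do not exceed $R$, so they solve the original problem.

## Appendix. The initial value problem

We recall the usual Picard argument, to show that the singular point $r=0$ causes no difficulty.

*Let $F(a,w)$ be continuous, Lipschitz in $w$ on bounded subsets of $\mathbb R^2$, and satisfy $|F(a,w)|\le M|w|$. Fix $c\in\mathbb R$. Then the equation in (1), with $w(0)=c$ and $w'(0)=0$, has a unique solution in $C^2[0,1]$. This solution depends continuously on $a$ in the $C^2$ norm.*

Integrating twice turns the problem into $w=T_aw$, where

$$
(T_aw)(r)=c-\int_0^rK(r,t)F(a,w(t))\,dt,\qquad K(r,t)=\int_t^r(t/s)^{N-1}ds\in[0,1].
$$

The closed set $\{w\in C[0,1]:|w(r)|\le|c|e^{Mr}\}$ is invariant under $T_a$. By Gronwall's inequality it contains every solution.

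For $a$ in a bounded interval, let $L>0$ be a common Lipschitz constant of the functions $F(a,\cdot)$ on $|w|\le|c|e^M$. On the invariant set, $T_a$ is a contraction with constant $\frac12$ in the norm $\max_r e^{-2Lr}|w(r)|$, and it depends continuously on $a$. So it has a unique fixed point, which depends continuously on $a$ in $C[0,1]$.

Finally, with $I(r)=\int_0^1t^{N-1}F(a,w(rt))\,dt$, the fixed point satisfies

$$
w'(r)=-rI(r),\qquad w''(r)=(N-1)I(r)-F(a,w(r)).
$$

These formulas show that $w\in C^2[0,1]$, that it solves the problem, and that it depends continuously on $a$ in $C^2[0,1]$. $\qquad\blacksquare$
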